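\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
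\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\wick}[1]{{:}#1{:}}

\title{Two Kramers Laws for Stochastic Fast-Slow Systems\\ driven by Hermite Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a fast-slow system leaves an attracting slow manifold under a small Hermite noise of order $q\geq2$ and Hurst index $H>\frac12$, such as the Rosenblatt process. This noise is neither Gaussian nor Markovian. We prove two Kramers laws, each with matching upper and lower bounds and valid in any dimension. In the first, the logarithm of the exit time is of order $\sigma^{-2/q}$, where $\sigma$ is the noise intensity, and the barrier solves a nonlocal control problem. The second governs downward exits of cooperative systems when $q$ is even. Here the order is $\sigma^{-1/(1-H)}$, the control problem is local, and the barrier of a scalar equation has a closed form. In particular, the two transitions of a symmetric double well have different Arrhenius exponents, although the noise is centered. We obtain sharp tipping thresholds for fully coupled systems and apply them to folds and to an ocean circulation model.
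\end{abstract}

\section{Introduction}

Many models of abrupt change are fast-slow systems
\[
x'=f(x,y),\qquad y'=\eps g(x,y),\qquad 0<\eps\ll1,
\]
in which the fast variable follows a stable equilibrium $x^*(y)$ while the slow variable drifts. Weak noise leaves this picture intact for a long time, but it eventually drives $x$ out of the basin of $x^*(y)$. For Brownian noise of intensity $\sigma$, the waiting time obeys Kramers' law. It is of order $\exp(V/\sigma^2)$, where the barrier $V$ solves a control problem~\cite{FW}. Comparing this time with $1/\eps$ predicts where the system tips~\cite{BG,Freidlin}.\medskip

In applications such as climate dynamics the forcing often has long memory. If it is a nonlinear function of a Gaussian process with sufficiently slowly decaying correlations, then its integral converges, after rescaling, to a Hermite process~\cite{DM,Taqqu}. The Hermite process of order $q=1$ is fractional Brownian motion (fBm), and the one of order $q=2$ is the Rosenblatt process. All of them have the covariance of fBm, but for $q\geq2$ they are not Gaussian.

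Eichinger, Kuehn and Neam\c tu~\cite{EKN} proved upper bounds on the probability that a system driven by fBm leaves a neighborhood of a stable slow manifold. Berglund and Blessing~\cite{BB} extended such bounds to all Hurst indices and to partial differential equations. Finite-time large deviations for fBm-driven equations were obtained in~\cite{BS}. These results rely on Gaussianity, and the Rosenblatt case is raised as an open question in the last section of~\cite{EKN}. Kuehn, Lux and Neam\c tu~\cite{KLN} then showed that, near a bifurcation, the variance of the linearized system scales in the same way for Rosenblatt noise and for fBm. For the noise itself one has the large deviation principle for Wiener chaos~\cite{Ledoux}, which gives the right tail of Hermite distributions, see~\cite{Mold}. The Rosenblatt distribution is studied in detail in~\cite{VT}. We know of no earlier Kramers law for any $q\geq2$.\medskip

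Our goal is to solve the exit problem, on the logarithmic scale, for
\begin{equation}\label{slow}
\diff x_t=\frac1\eps f(x_t,y_t)\,\diff t+\frac{\sigma}{\eps^H}G\,\diff Z_t,\qquad
\diff y_t=g(x_t,y_t)\,\diff t,
\end{equation}
where $Z$ is a vector of independent Hermite processes of order $q\geq2$. The main result is Theorem~\ref{main}. Its content is easiest to see for the double well $\diff x=(x-x^3)\,\diff s+\sigma\,\diff Z_s$ with $q$ even. The times $\tau_\uparrow$ and $\tau_\downarrow$ of the upward and the downward transition satisfy
\begin{equation}\label{headline}
\sigma^{\frac2q}\log\tau_\uparrow\to V_\uparrow\in(0,\infty),\qquad
\sigma^{\frac1{1-H}}\log\tau_\downarrow\to\int_0^1\Big(\frac{x-x^3}{p}\Big)^{\frac H{1-H}}\diff x
\end{equation}
in probability as $\sigma\to0$. Here $p=\lim_{t\to\infty}t^{-1}\log\e e^{-Z_t}$, and for the Rosenblatt process
\begin{equation}\label{pRos}
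p=\frac{\big(\sqrt{8H(2H-1)}\;\Gamma(H)\cos(\pi H/2)\big)^{1/H}}{2\,|\sin(\pi/H)|}.
\end{equation}
Since $2/q<2<1/(1-H)$, one transition is much faster than the Brownian scale suggests, and the other is much slower. The first exponent depends only on $q$ and the second only on $H$. The variance cannot detect this difference.

The chaos large deviation principle assigns infinite cost to every downward move when $q$ is even, so the second law needs other tools. We write $Z$ as an additive functional of a reversible Markov process and prove the sharp inequality
\[
\e\exp\Big(-\int\psi\,\diff Z\Big)\leq\exp\Big(p\int\psi^{1/H}\,\diff t\Big),\qquad\psi\geq0.
\]
It takes the place of the exponential martingale. We then prove matching lower bounds that hold conditionally on the entire past. These take the place of the Markov property in the exit problem.

Several ideas are borrowed. Superpositions of Ornstein--Uhlenbeck processes were used for fBm by Carmona and Coutin~\cite{CC}. The transfer operator argument comes from constructive field theory, in particular from Guerra, Rosen and Simon~\cite{GRS}. The proof that $p<\infty$ adapts the variational method of Barashkov and Gubinelli~\cite{BaGu}, which was applied to fractional fields in~\cite{Nagoji}. Tilting a Markov chain to obtain lower bounds goes back to Donsker and Varadhan~\cite{DV}.\medskip

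Section~\ref{secBack} collects the background. Section~\ref{secNoise} describes the downward deviations of the noise. In Section~\ref{secMulti} we prove both Kramers laws in arbitrary dimension. Section~\ref{secOne} evaluates the barriers of scalar equations and treats an example, and Section~\ref{secOut} lists open questions. The appendix contains the proof that $p$ is finite.

\section{Background}\label{secBack}

\subsection{Hermite Processes}

Fix an integer $q\geq2$ and $H\in(\frac12,1)$, and set
\[
\alpha=\frac{2(1-H)}q,\qquad r=\frac1{1-H},\qquad\beta=\frac H{1-H},\qquad c_0=\Big(\frac{H(2H-1)}{q!}\Big)^{1/2}.
\]
Note that $q\alpha<1$, and that $r$ and $1/H$ are conjugate exponents. We write $u_\pm=\max(\pm u,0)$. The letters $c,C$ denote positive constants that may change.

Let $W$ be a white noise on $E=\R\times(0,\infty)$, and let $\cF_t$ be generated by its restriction to $(-\infty,t]\times(0,\infty)$. The kernels
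\[
k_t(s,\nu)=\big(2\nu^\alpha/\Gamma(\alpha)\big)^{1/2}e^{-\nu(t-s)}\ind_{\{s<t\}}
\]
satisfy $\langle k_t,k_{t'}\rangle=|t-t'|^{-\alpha}$. Thus $\phi_t=W(k_t)$ is the generalized Gaussian process with this covariance.

\begin{defi}
The \emph{Hermite process} of order $q$ and index $H$ is
\[
Z_t=c_0\int_0^t\wick{\phi_s^q}\,\diff s:=c_0\,\mathcal I_q\Big(\int_0^tk_s^{\otimes q}\,\diff s\Big),
\]
where $\mathcal I_q$ is the multiple Wiener--It\^o integral with respect to $W$.
\end{defi}

The law of $Z$ depends only on the covariance of $\phi$, so this is the process of~\cite{DM,Taqqu}. It is centered and continuous, it has stationary increments, and $\e Z_t^2=t^{2H}$. The substitution $(s,\nu)\mapsto(\ell s,\nu/\ell)$ shows that $(Z_{\ell t})_t$ and $(\ell^HZ_t)_t$ have the same law, and this substitution preserves $\cF_0$. By the Hardy--Littlewood--Sobolev inequality, $\psi\mapsto\int\psi\,\diff Z$ is continuous from $L^{1/H}$ to $L^2(\Omega)$. An $m$-dimensional Hermite process has independent components of this form.

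The Cameron--Martin space $\cH$ of $\phi$ is the homogeneous Sobolev space of order $(1-\alpha)/2$. It consists of the functions $h\in L^{qr}(\R)$ for which
\begin{equation}\label{CM}
\|h\|_\cH^2=\frac{1-\alpha}{4\pi}\cot\Big(\frac{\pi\alpha}2\Big)\iint\frac{|h(t)-h(s)|^2}{|t-s|^{2-\alpha}}\,\diff s\,\diff t<\infty.
\end{equation}
It embeds continuously into $L^{qr}(\R)$ and compactly into $L^q_{\rm loc}(\R)$. For $\omega\in L^2(E)$ with compact support, the function $h_\omega(t)=\langle\omega,k_t\rangle$ is bounded and continuous. The map $\omega\mapsto h_\omega$ extends to a contraction of $L^2(E)$ onto $\cH$, and $\|h\|_\cH=\min\{\|\omega\|:h_\omega=h\}$. For vector-valued $h$, the power $h^q$ is taken componentwise and $\|h\|_\cH^2=\sum_i\|h_i\|_\cH^2$.

\subsection{A Reversible Markov Lift}

Let $\Xi_t=(W(k_t\chi))_\chi$, where $\chi=\chi(\nu)$ runs through the indicators of the compact intervals in $(0,\infty)$ with rational endpoints. By approximation, $W(k_t\chi)$ is a function of $\Xi_t$ for every bounded $\chi$ with bounded support. For $s<t$, the function $k_t\chi-k_se^{-\nu(t-s)}\chi$ is supported in $[s,t]\times(0,\infty)$. Hence $\Xi$ is a stationary Markov process for $(\cF_t)$. It is reversible, because
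\[
\e\,W(k_t\chi)W(k_s\chi')=\frac1{\Gamma(\alpha)}\int_0^\infty\chi(\nu)\chi'(\nu)e^{-\nu|t-s|}\nu^{\alpha-1}\,\diff\nu.
\]
We denote the law of $\Xi_0$ by $\mu$.

The continuous Gaussian process $\phi^M_t=W(k_t\ind_{\{\nu\leq M\}})$ is a function of $\Xi_t$, and $c_0\int_0^t\wick{(\phi_s^M)^q}\,\diff s\to Z_t$ in $L^2$ as $M\to\infty$. This gives the first two of the following properties. The third holds because time shifts of white noise are mixing.
\begin{itemize}
\item[(M1)] Given $\cF_s$, the law of $(\Xi_{s+t},Z_{s+t}-Z_s)$ depends only on $\Xi_s$ and $t$.
\item[(M2)] The triples $(\Xi_0,Z_t,\Xi_t)$ and $(\Xi_t,Z_t,\Xi_0)$ have the same law.
\item[(M3)] For every $L>0$, the stationary chain $(\Xi_{jL})_j$ is ergodic.
\end{itemize}

\subsection{Useful Estimates on Wiener Space}

We use that all $L^n(\Omega)$ norms, $2\leq n<\infty$, are equivalent on a fixed Wiener chaos. We also use the next two theorems. The first is the large deviation principle of Borell and Ledoux for Banach-valued chaos, specialized to $Z$.

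\begin{theorem}[\cite{Ledoux}]\label{chaos}
Let $Z$ be $m$-dimensional and $S>0$. As $\sigma\to0$, the process $\sigma Z$ satisfies the large deviation principle in $C([0,S];\R^m)$ with speed $\sigma^{-2/q}$ and good rate function
$w\mapsto\inf\{\frac12\|h\|_\cH^2:\ w=c_0\int_0^\cdot h^q\}$.
\end{theorem}

\begin{theorem}[\cite{Talagrand,FU}]\label{T2}
Let $X$ be a centered Gaussian element of a separable Banach space, with Cameron--Martin norm $\|\cdot\|$. Let $\pi$ be a probability measure with finite relative entropy $\mathrm{Ent}(\pi)$ with respect to the law of $X$. On an enlarged probability space there is a random element $h$ such that $X+h$ has law $\pi$ and $\frac12\e\|h\|^2\leq\mathrm{Ent}(\pi)$.
\end{theorem}

Our lower bounds are conditional on the past. They all rest on the following observation.

\begin{lem}\label{change}
Let $\Q_N\ll\p$ be probability measures that agree with $\p$ on $\cF_0$. Let $B_N$ be events on which $\diff\Q_N/\diff\p\leq e^{bN}$, and suppose that $\Q_N(B_N)\to1$ as $N\to\infty$. Then $\p(B_N\mid\cF_0)\geq\frac12e^{-bN}$ with $\p$-probability tending to one.
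\end{lem}
\begin{proof}
We have $\p(B_N\mid\cF_0)\geq e^{-bN}\Q_N(B_N\mid\cF_0)$. The last factor is at most one, and its $\p$-expectation is $\Q_N(B_N)$.
\end{proof}

The event that the noise follows a control $u$ is denoted by
\[
\cE(u,S,\delta)=\Big\{\sup_{0\leq s\leq S}\Big|\sigma Z_s-\int_0^su\Big|<\delta\Big\}.
\]

\begin{prop}\label{lowI}
Let $\omega\in L^2(E;\R^m)$ have compact support in $[0,\infty)\times(0,\infty)$. Let $u=c_0h_\omega^q$, $a>\frac12\|\omega\|^2$, $S,\delta>0$ and $N=\sigma^{-2/q}$. Then $\p(\cE(u,S,\delta)\mid\cF_0)\geq e^{-aN}$ with probability tending to one as $\sigma\to0$.
\end{prop}
\begin{proof}
Let $\diff\Q/\diff\p=\exp(\sqrt N\,W(\omega)-N\|\omega\|^2/2)$. This density is independent of $\cF_0$, and under $\Q$ its logarithm is $N\|\omega\|^2/2+o(N)$ in probability. By the Cameron--Martin theorem, the $\Q$-law of $\sigma Z$ is the $\p$-law of
\[
c_0\sum_{j=0}^q\binom qj\sigma^{j/q}\int_0^\cdot h_\omega^{q-j}\,\wick{\phi^j}\,\diff s.
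\]
The integrals do not depend on $\sigma$, and they are continuous by Kolmogorov's criterion. The term $j=0$ equals $\int_0^\cdot u$. Hence $\Q(\cE(u,S,\delta))\to1$, and Lemma~\ref{change} applies.
\end{proof}

\section{The Downward Deviations of the Noise}\label{secNoise}

Throughout this section $q$ is even and $N=\sigma^{-r}$.

\subsection{A Sharp Exponential Inequality}

In this subsection $Z$ is one-dimensional.

\begin{theorem}\label{laplace}
The limit $p=\lim_{t\to\infty}t^{-1}\log\e e^{-Z_t}$ exists and lies in $(0,\infty)$. For every nonnegative $\psi\in L^{1/H}(0,\infty)$,
\begin{equation}\label{key}
\e\exp\Big(-\int\psi\,\diff Z\Big)\leq\exp\Big(p\int\psi^{1/H}\,\diff t\Big).
\end{equation}
\end{theorem}
\begin{proof}
Put $\Lambda(t)=\log\e e^{-Z_t}$. By self-similarity,
\begin{equation}\label{scale}
\log\e e^{-\lambda Z_t}=\Lambda(\lambda^{1/H}t),\qquad\lambda\geq0.
\end{equation}
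Proposition~\ref{finite} gives $\Lambda(t)\leq Ct$ for $t\in\N$. Therefore $\e e^{-\lambda Z_1}<\infty$ for all $\lambda\geq0$, and $\Lambda$ is finite and continuous. For functions $F\geq0$ define
\[
\cT_{\lambda,t}F(\Xi_0)=\e\big[e^{-\lambda Z_t}F(\Xi_t)\mid\Xi_0\big].
\]
By (M1) these operators form a semigroup in $t$. By (M2) they are symmetric for the scalar product of $L^2(\mu)$. Thus
\[
e^{\Lambda(s+t)}=\langle\cT_{1,s}1,\cT_{1,t}1\rangle\leq e^{(\Lambda(2s)+\Lambda(2t))/2}.
\]
So $\Lambda$ is convex with $\Lambda(0)=0$, and $\Lambda(t)/t$ increases to a limit $p\leq C$. Jensen's inequality gives $p>0$.

Now let $\cT=\cT_{\lambda,t}$, and let $F\geq0$ be bounded with $\|F\|_2=1$. By symmetry, $\|\cT^nF\|_2^2\leq\|\cT^{n-1}F\|_2\|\cT^{n+1}F\|_2$. This implies
\[
\|\cT F\|_2^{2n}\leq\|\cT^nF\|_2^2\leq\|F\|_\infty^2\,\e e^{-\lambda Z_{2nt}}\leq\|F\|_\infty^2\exp(2nt\,p\lambda^{1/H}).
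\]
Taking roots and letting $n\to\infty$, we find that $\cT_{\lambda,t}$ has norm at most $\exp(tp\lambda^{1/H})$ on $L^2(\mu)$.

If $\psi$ takes the values $\lambda_1,\dots,\lambda_n$ on consecutive intervals of lengths $t_1,\dots,t_n$ and vanishes elsewhere, then the left side of~\eqref{key} equals $\langle1,\cT_{\lambda_1,t_1}\cdots\cT_{\lambda_n,t_n}1\rangle$. This proves~\eqref{key} for step functions. Fatou's lemma gives the general case.
\end{proof}

By its definition, $p$ is the best constant in~\eqref{key}. The Legendre transform of $p\lambda^{1/H}$ is
\begin{equation}\label{legendre}
\sup_{\lambda\geq0}\big(\lambda x-p\lambda^{1/H}\big)=\gamma x^r\quad(x\geq0),\qquad\gamma:=(1-H)(H/p)^\beta,
\end{equation}
and the supremum is attained at $\lambda=(Hx/p)^\beta$.

\begin{prop}
For $q=2$, the constant $p$ is given by~\eqref{pRos}.
\end{prop}
\begin{proof}
By~\cite[Theorem~3.2]{VT}, $Z_1$ has the law of $\sum_j\lambda_j(X_j^2-1)$, where the $X_j$ are independent standard Gaussians, $\lambda_j>0$, and
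\[
2\lambda_j\sim b\,(\pi j)^{-H},\qquad b=4c_0\Gamma(H)\cos(\pi H/2).
\]
Let $\Psi(z)=z-\log(1+z)$. Since $\Psi$ is increasing, comparison of the sum with an integral gives, as $\lambda\to\infty$,
\[
\log\e e^{-\lambda Z_1}=\frac12\sum_j\Psi(2\lambda\lambda_j)\sim\frac{(b\lambda)^{1/H}}{2\pi}\int_0^\infty\Psi(x^{-H})\,\diff x.
\]
The last integral equals $\int_0^\infty z^{1-1/H}(1+z)^{-1}\diff z=\pi/|\sin(\pi/H)|$. Now use~\eqref{scale}.
\end{proof}

The \emph{drawdown} of a path $w$ on an interval is the supremum of $w_s-w_t$ over all $s\leq t$ in that interval.

\begin{lem}\label{draw}
The drawdown of $Z$ on an interval of length $\Delta$ exceeds $x>0$ with probability at most $C\exp(-c(x\Delta^{-H})^r)$.
\end{lem}
\begin{proof}
We may assume that the interval is $[0,1]$ and that $x\geq1$. From~\eqref{key} and~\eqref{legendre} we get $\p(Z_t\leq-z)\leq\exp(-\gamma(zt^{-H})^r)$. Up to its endpoints, every subinterval of $[0,1]$ is a disjoint union of dyadic intervals, with at most two from each generation. Choose $c_1$ with $2c_1\sum_{j\geq0}2^{-jH/2}=1$. If the drawdown exceeds $x$, then for some $j$ a dyadic increment of generation $j$ is below $-c_1x2^{-jH/2}$. This has probability at most $\sum_j2^j\exp(-\gamma c_1^rx^r2^{jHr/2})$.
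\end{proof}

\subsection{The Upper Bound}

From now on $Z$ is $m$-dimensional, and $|u|_r^r=\sum_i|u_i|^r$. At speed $N$, upward moves of $\sigma Z$ cost nothing. We therefore split them off.

\begin{prop}\label{upII}
Let $a,\delta>0$ and $S\in\N$. There are a process $\hat u\leq0$ and a continuous, componentwise nondecreasing process $A$ with $A_0=0$ such that, for every $s_1\geq1$, the following holds with probability at least $1-s_1e^{-N(a-o(1))}$:
\[
\sup_{s\leq s_1+S}\Big|\sigma Z_s-A_s-\int_0^s\hat u\Big|\leq\delta,\qquad
\gamma\int_l^{l+S}|\hat u|_r^r\leq a\quad\text{for all integers }l\in[0,s_1].
\]
Here $o(1)\to0$ as $\sigma\to0$, uniformly in $s_1$.
\end{prop}
\begin{proof}
Divide time into cells of length $\Delta$, where $1/\Delta\in\N$. We define the processes componentwise. On a cell where $Z$ has increment $\zeta$, put $\hat u=-\sigma\zeta_-/\Delta$. Let $B=\sigma Z-\int_0^\cdot\hat u$, and let $A$ be the running maximum of $B$.

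The increment of $B$ over each full cell is nonnegative. Within a cell, the drawdown of $B$ is at most that of $\sigma Z$. Hence $0\leq A-B\leq\delta/m$ as long as all cell drawdowns of $\sigma Z$ are at most $\delta/(2m)$. By Lemma~\ref{draw}, we can fix $\Delta$ so small that a given cell violates this bound with probability at most $Ce^{-aN}$.

Let $\zeta_1,\dots,\zeta_n$ be the cell increments of all components in a window $[l,l+S]$, so that $n=mS/\Delta$. Then
\[
\gamma\int_l^{l+S}|\hat u|_r^r=N^{-1}\gamma\Delta^{1-r}|\zeta_-|_r^r.
\]
Let $\lambda\in[0,\infty)^n$ satisfy $\sum_i\lambda_i^{1/H}=1$. By~\eqref{key} and the independence of the components, for $t>0$,
\[
\e e^{t\lambda\cdot\zeta_-}\leq\sum_{J\subset\{1,\dots,n\}}\e\exp\Big(-t\sum_{i\in J}\lambda_i\zeta_i\Big)\leq2^ne^{p\Delta t^{1/H}}.
\]
Optimizing over $t$ gives $\p(\lambda\cdot\zeta_-\geq x)\leq2^n\exp(-\gamma\Delta^{1-r}x^r)$. For every $\eta>0$, duality and compactness provide a finite deterministic set of such $\lambda$ with $|\zeta_-|_r\leq(1+\eta)\max_\lambda\lambda\cdot\zeta_-$. So the second assertion fails for a given $l$ with probability at most $C_\eta\exp(-aN(1+\eta)^{-r})$. A union bound over cells and windows finishes the proof.
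\end{proof}

\subsection{The Lower Bound}

\begin{prop}\label{lowII}
Let $u:[0,S]\to\R^m$ be a step function, $a>\gamma\int_0^S|u_-|_r^r$ and $\delta>0$. Then $\p(\cE(u,S,\delta)\mid\cF_0)\geq e^{-aN}$ with probability tending to one as $\sigma\to0$.
\end{prop}
\begin{proof}
We construct a measure for Lemma~\ref{change}. It suffices to do this for $m=1$ and to take products. By scaling, we may replace $\sigma Z_s$ by $N^{-1}Z_{Ns}$. Fix a small $\eta>0$.

\emph{Step 1: one block.} Let $v\in\R$. We claim that for every large $L$ there is a strictly positive density $\rho=\rho(Z_L)$ with $\e\rho=1$ and
\begin{equation}\label{block}
\big|L^{-1}\e[\rho Z_L]-v\big|\leq\eta,\qquad\e[\rho\log\rho]\leq L(\gamma v_-^r+\eta).
\end{equation}
For $v=0$ take $\rho=1$. For $v<0$ take $\rho$ proportional to $e^{-\lambda Z_L}$ with $\lambda=(H|v|/p)^\beta$. The convex functions $\lambda\mapsto L^{-1}\log\e e^{-\lambda Z_L}$ converge to $p\lambda^{1/H}$, so their derivatives converge as well. Hence $L^{-1}\e[\rho Z_L]\to v$ and $L^{-1}\e[\rho\log\rho]\to\lambda|v|-p\lambda^{1/H}=\gamma|v|^r$.

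For $v>0$, Theorem~\ref{chaos} shows that $B=\{|Z_L/L-v|<\eta/2\}$ has probability at least $\exp(-CL^\alpha)$. Take $\rho=(1-1/L)\ind_B/\p(B)+1/L$, whose entropy is at most $CL^\alpha=o(L)$. This proves the claim. We fix one $L$ that works for all values of $u$.

\emph{Step 2: a tilted chain.} Let $\zeta_j=Z_{jL}-Z_{(j-1)L}$ and $\bar\rho(\Xi_0)=\e[\rho(Z_L)\mid\Xi_0]$. Weight the $j$-th step of the chain $(\Xi_{jL},\zeta_j)$ by
\[
R_j=\rho(\zeta_j)/\bar\rho(\Xi_{(j-1)L}).
\]
By (M1), $\e[R_j\mid\cF_{(j-1)L}]=1$, so we obtain a new Markov kernel. By (M2), both $\Xi_0$ and $\Xi_L$ have the law $\pi=\bar\rho\mu$ under $\rho\,\p$. Therefore $\pi$ is invariant for the new kernel. Since $\rho>0$, the measures $\pi$ and $\mu$ are equivalent, and the two kernels have the same invariant sets. By (M3), the tilted chain started from $\pi$ is ergodic.

In this stationary chain, $\zeta_j$ has mean $\e[\rho Z_L]$, and $\log R_j$ has mean
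\[
\e[\rho\log\rho]-\int\bar\rho\log\bar\rho\,\diff\mu\leq\e[\rho\log\rho].
\]
Both terms on the left are finite and nonnegative, by Jensen's inequality. By Birkhoff's theorem, the first $n$ partial sums of $\zeta_j$ and of $\log R_j$ all differ from their means by $o(n)$, in probability.

\emph{Step 3: concatenation.} For $j\leq\lceil NS/L\rceil$, define $R_j$ with the density $\rho$ that belongs to the value $u((j-1)L/N)$. Let $\Q=(\prod_jR_j)\,\p$. This measure agrees with $\p$ on $\cF_0$. Under $\Q$, the chain runs through finitely many stretches, each governed by one kernel from Step~2.

Call a family of laws $(\pi_N)$ \emph{regular} if $\sup_N\pi_N(B)\to0$ as $\mu(B)\to0$. This property is unchanged if $\mu$ is replaced by an equivalent probability measure $\pi$, and it then means that the densities $\diff\pi_N/\diff\pi$ are uniformly integrable. It is therefore preserved when one applies arbitrary powers of a kernel that leaves $\pi$ invariant. By induction, the laws of the chain at the start of each stretch form a regular family. Consequently, the convergence in probability from Step~2 holds on every stretch.

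By~\eqref{block}, with $\Q$-probability tending to one,
\[
\max_{j}\Big|N^{-1}Z_{jL}-\int_0^{S\wedge jL/N}u\Big|\leq(S+1)\eta,\qquad
\frac1N\log\frac{\diff\Q}{\diff\p}\leq\gamma\int_0^Su_-^r+(S+1)\eta.
\]
By Lemma~\ref{draw}, the $\p$-probability that the drawdown of $Z$ on some block exceeds $\eta N$ is at most $CNe^{-cN^r}$. Since $r>1$, the bound on the density shows that the $\Q$-probability of this event also tends to zero. Outside this event, on the $j$-th block the path lies between $Z_{(j-1)L}-\eta N$ and $Z_{jL}+\eta N$. For small $\eta$ we conclude that $\Q(\cE(u,S,\delta))\to1$, and Lemma~\ref{change} applies.
\end{proof}

Together, the two bounds give a second large deviation principle for $\sigma Z$. For absolutely continuous $w$ with $w_0=0$, let $\mathcal J(w)=\gamma\int_0^S|(\dot w)_-|_r^r$. Distances below are taken in the uniform norm on $[0,S]$.

\begin{theorem}\label{LDP}
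For all $a,\delta>0$ and all such $w$,
\begin{align*}
\limsup_{\sigma\to0}\sigma^r\log\p\big(\operatorname{dist}(\sigma Z,\{\mathcal J\leq a\})>\delta\big)&\leq-a,\\
\liminf_{\sigma\to0}\sigma^r\log\p\big(\|\sigma Z-w\|_\infty<\delta\big)&\geq-\mathcal J(w).
\end{align*}
\end{theorem}
\begin{proof}
For the first bound, use Proposition~\ref{upII} and approximate $A$ by its piecewise linear interpolations. For the second, apply Proposition~\ref{lowII} to the derivative of a piecewise linear interpolation of $w$. By Jensen's inequality, interpolation does not increase $\mathcal J$.
\end{proof}

\begin{rem}
The functional $\mathcal J$ is local in time, in spite of the long memory. Indeed, \eqref{key} is an equality for a suitably normalized $1/H$-stable L\'evy process without negative jumps. For $q=2$, this stable index already appears in the L\'evy measure of $Z_1$ computed in~\cite{VT}.
\end{rem}

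\section{The Multi-Dimensional Case}\label{secMulti}

\subsection{The Two Barriers}

Let $q\geq2$ be arbitrary again. In the fast time $s=t/\eps$, system~\eqref{slow} has the same law as
\begin{equation}\label{fast}
\diff x_s=f(x_s,y_s)\,\diff s+\sigma G\,\diff Z_s,\qquad\diff y_s=\eps g(x_s,y_s)\,\diff s.
\end{equation}
Here $x\in\R^d$, $y\in\R^{d'}$, and $G$ is a $d\times m$ matrix. We solve~\eqref{fast} pathwise, as an ordinary differential equation for $(x-\sigma GZ,y)$.

\begin{ass}[Stable Case]\label{assStable}\leavevmode
\begin{enumerate}
\item[1)] \emph{Regularity:} $f$ is $C^1$. The map $g$ is bounded and Lipschitz, and it vanishes for $y$ outside a compact set $\cY$.
\item[2)] \emph{Dissipativity:} For some $n_0\geq2$, all $x,z\in\R^d$ and all $y\in\cY$,
\[
\langle f(x+z,y),x\rangle\leq C(1+|z|^{n_0})-c|x|^2.
\]
\item[3)] \emph{Critical manifold:} There is a $C^1$ map $x^*$ on a neighborhood of $\cY$ such that, for $y\in\cY$, we have $f(x^*(y),y)=0$ and all eigenvalues of $\partial_xf(x^*(y),y)$ have negative real part.
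\item[4)] \emph{Domain:} $\cD\subset\R^d\times\R^{d'}$ is open. For $y\in\cY$, the section $\cD_y=\{x:(x,y)\in\cD\}$ contains $x^*(y)$ and lies in its basin of attraction for $x'=f(x,y)$.
\end{enumerate}
\end{ass}

The support condition on $g$ can be arranged by a cutoff. The sections $\cD_y$ may be unbounded, and they may be the full basins. We start~\eqref{fast} at $(x^*(y_0),y_0)$ with $y_0\in\cY$, so that $y_s$ stays in $\cY$. Our object of study is
\[
\tau=\inf\{s\geq0:(x_s,y_s)\notin\cD\}.
\]
We write $\bar y_t$ for the solution of the reduced equation $\dot{\bar y}=g(x^*(\bar y),\bar y)$ with $\bar y_0=y_0$.

We treat two cases in parallel. Each has a speed $N$, an action $I$ defined on controls $u\in L^r(\R;\R^m)$, and a cone $\cC$ of available directions.

\medskip\noindent\textbf{Case I.} The order $q\geq2$ is arbitrary, and
\[
N=\sigma^{-2/q},\qquad I(u)=\inf\big\{\tfrac12\|h\|_\cH^2:\ u=c_0h^q\big\},\qquad\cC=\{v^q:v\in\R^m\}.
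\]
Thus $\cC=\R^m$ for odd $q$, and $\cC=[0,\infty)^m$ for even $q$.

\medskip\noindent\textbf{Case II.} The order $q$ is even. The system is cooperative, meaning that $\partial f_i/\partial x_j\geq0$ for $i\neq j$ and that $G$ has nonnegative entries. The exit is downward, meaning that $x\in\cD_y$ and $x'\geq x$ componentwise imply $x'\in\cD_y$. We set
\[
N=\sigma^{-1/(1-H)},\qquad I(u)=\begin{cases}\gamma\int_\R|u|_r^r&\text{if }u\leq0,\\\infty&\text{otherwise,}\end{cases}\qquad\cC=(-\infty,0]^m.
\]

Points outside $\overline\cD$ are called \emph{exterior}. We require that the boundary can be crossed in an available direction. Remark~\ref{nocone} explains what remains true without this requirement.

\begin{ass}[Boundary]\label{assCone}
For every $(z,y)\in\partial\cD$ with $y\in\cY$ there are $v\in\cC$ and $c>0$ with the following property. For all small $\theta>0$, every point $(x,y)$ with $|x-z-\theta Gv|<c\theta$ is exterior.
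\end{ass}

This holds if $\cD=\{\Phi<0\}$ for a $C^1$ function $\Phi$, and at each boundary point $\langle\nabla_x\Phi,Gv\rangle>0$ for some $v\in\cC$. In Case~II it also holds whenever $\cD$ is a product $D\times\R^{d'}$ and $G$ has no zero row.

\begin{defi}
Let $\cU_a=\{u:I(u)\leq a\}$. An \emph{$a$-excursion} at $y\in\cY$ is a solution of the frozen equation
\begin{equation}\label{frozen}
\xi'=f(\xi,y)+Gu
\end{equation}
on $(-\infty,0]$ with $u\in\cU_a$ and $\xi(-\infty)=x^*(y)$. The \emph{barrier} is
\[
V(y)=\inf\{a:\text{ some $a$-excursion at $y$ has }\xi(0)\notin\cD_y\}.
\]
We define $V^+(y)\geq V(y)$ in the same way, requiring instead that $(\xi(0),y)$ is exterior.
\end{defi}

Some controls can be produced without changing the past of the noise. In Case~I, we call $u$ \emph{causal} if $u=c_0h_\omega^q$ with $\omega$ as in Proposition~\ref{lowI}, and its \emph{cost} is $\frac12\|\omega\|^2$. In Case~II, the causal controls are the nonpositive step functions with compact support in $[0,\infty)$, and the cost is $I(u)$. Causal controls vanish at negative times. The following properties hold in both cases.
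\begin{itemize}
\item[(C1)] $\cU_a$ is translation invariant and weakly compact in $L^r$. Its radius in $L^r$ tends to zero with $a$.
\item[(C2)] If $I(u)<a$, then $u$ is an $L^r$-limit of translates of causal controls of cost less than $a$.
\item[(C3)] If $u$ is causal of cost less than $a$, then for all $S,\delta>0$ we have $\p(\cE(u,S,\delta)\mid\cF_0)\geq e^{-aN}$ with probability tending to one.
\end{itemize}
In Case~II, (C1) and (C2) are clear. In Case~I they follow from the embeddings of $\cH$ and the density of compactly supported functions in $L^2(E)$. Property (C3) restates Propositions~\ref{lowI} and~\ref{lowII}.

\subsection{The Controlled System}

We begin with a priori bounds.

\begin{lem}\label{apriori}
Let $y$ be a continuous path in $\cY$, let $w$ be continuous, and let $x$ solve
\begin{equation}\label{driven}
\diff x_s=f(x_s,y_s)\,\diff s+G\,\diff w_s,\qquad x_0=x^*(y_0).
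\end{equation}
As long as $w$ oscillates by at most $M$ on unit intervals, $|x_s|$ is bounded by a constant depending only on $M$. Moreover, there is $R_0$ such that the solution of~\eqref{fast} satisfies $\sup_{s,\eps}\p(|x_s|>R_0)\to0$ as $\sigma\to0$.
\end{lem}
\begin{proof}
Let $z_s=G\int_0^se^{-(s-t)}\diff w_t$. Then $(x-z)'=f(x,y)+z$, and dissipativity gives
\[
|x_s-z_s|^2\leq C+C\int_0^se^{-c(s-t)}|z_t|^{n_0}\,\diff t.
\]
In the first situation, integration by parts yields $|z|\leq CM$. For $w=\sigma Z$ we have $\sup_s\e|z_s|^{n_0}\leq C\sigma^{n_0}$.
\end{proof}

Call a point $(x,y)$ \emph{$a$-escapable} if a causal control of cost less than $a$ steers~\eqref{frozen} from $\xi(0)=x$ to an exterior point in finite time. By continuous dependence, the $a$-escapable points form an open set.

\begin{lem}\label{steer}
Let $y\in\cY$. Then $V(y)>0$. If $V^+(y)<a$ and $x$ lies in the basin of $x^*(y)$, then $(x,y)$ is $a$-escapable.
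\end{lem}
\begin{proof}
By linear stability, there are a scalar product and a ball $B$ around $x^*(y)$ such that $\langle f(x,y)-f(x',y),x-x'\rangle_*\leq-c|x-x'|_*^2$ on $B$. By H\"older's inequality, two solutions of~\eqref{frozen} that remain in $B$ on $[s_0,s]$ satisfy
\begin{equation}\label{contract}
|\xi(s)-\tilde\xi(s)|_*\leq|\xi(s_0)-\tilde\xi(s_0)|_*+C\|u-\tilde u\|_{L^r},
\end{equation}
with $C$ independent of $s_0$ and $s$. Taking $\tilde\xi\equiv x^*(y)$ and using (C1), we see that $a$-excursions stay near $x^*(y)$ when $a$ is small. Hence $V(y)>0$.

Now let $\xi$ be an excursion with an exterior endpoint and a control satisfying $I(u)<a$. Take $u_n\to u$ from (C2). Choose $S_n\to\infty$ so that $u_n(\cdot-S_n)$ is causal. Let $\xi_n$ be the solution with control $u_n$, started from $x$ at a time so much earlier than $-S_n$ that $|\xi_n(-S_n)-x^*(y)|\leq1/n$.

Choose $S_0$ such that $\xi$ lies in the concentric ball of half the radius of $B$ before time $-S_0$. For large $n$, estimate~\eqref{contract} keeps $\xi_n$ in $B$ on $[-S_n,-S_0]$, and it gives $\xi_n(-S_0)\to\xi(-S_0)$. Continuous dependence then gives $\xi_n(0)\to\xi(0)$. So $(\xi_n(0),y)$ is exterior for large $n$. It remains to translate the starting time to zero.
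\end{proof}

The next lemma shows that the final push across the boundary is free. It allows the boundary to contain saddles or other invariant sets.

\begin{lem}\label{boundary}
Let $(z,y)\in\partial\cD$ with $y\in\cY$.
\begin{enumerate}
\item[1)] The point $(z,y)$ is $a$-escapable for every $a>0$.
\item[2)] If $x_n$ is the endpoint of an $a$-excursion at $y_n\in\cY$ and $(x_n,y_n)\to(z,y)$, then $\limsup_nV^+(y_n)\leq a$.
\end{enumerate}
In particular, $V=V^+$ on $\cY$.
\end{lem}
\begin{proof}
Take $v$ from Assumption~\ref{assCone}, and choose a causal control $b$ with $\int_0^1b=v$. In Case~II take $b=v\ind_{[0,1]}$. In Case~I take $b=c_0h_\omega^q$, where each component of $\omega$ is a suitable multiple of $\ind_{[0,1]\times[1,2]}$. For $\eta,\ell>0$ put
\[
b^\ell(s)=\eta\,\ell^{H-1}b(s/\ell),\qquad\theta=\eta\,\ell^H.
\]
In Case~I, $b^\ell=c_0(h^\ell)^q$, where $h^\ell$ is generated by $\eta^{1/q}\omega(s/\ell,\ell\nu)$. So $b^\ell$ is causal in both cases. Its cost is $C\eta^{2/q}$ in Case~I and $C\eta^r$ in Case~II, independently of $\ell$.

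We have $\int_0^\ell b^\ell=\theta v$. For fixed $\eta$ and $\ell\to0$, the drift contributes $O(\ell)=o(\theta)$ on $[0,\ell]$. Thus $b^\ell$ steers $z$ to $z+\theta Gv+o(\theta)$, which is exterior for small $\ell$. Since $\eta$ is arbitrary, this proves 1).

For 2), let $u_n$ be the controls of the excursions. In Case~II, replace $u_n$ by $b^\ell$ at positive times. For large $n$ the solution is exterior at time $\ell$, and the action is at most $a+C\eta^r$.

In Case~I, write $u_n=c_0h_n^q$ with $\frac12\|h_n\|_\cH^2\leq a$. It suffices to treat a subsequence along which $h_n\to h\in\cH$ in $L^q_{\rm loc}$. By H\"older's inequality,
\[
\int_0^\ell|h|^q\leq\ell^H\|h\|_{L^{qr}(0,\ell)}^q=o(\theta),\qquad\text{while}\qquad\int_0^\ell|h^\ell|^q=O(\theta).
\]
Hence $c_0\int_0^\ell(h+h^\ell)^q=\theta v+o(\theta)$. We can therefore fix $\ell$ such that $c_0(h+h^\ell)^q$ steers $z$ to an exterior point at time $\ell$. The control $c_0(h_n+h^\ell)^q$ agrees with $u_n$ at negative times. For large $n$ it steers $x_n$ to an exterior point, by continuous dependence. Its action is at most $(\sqrt a+C\eta^{1/q})^2$.

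In both cases, translating time by $\ell$ and letting $\eta\to0$ proves 2). Applying 2) to constant sequences gives $V^+\leq V$.
\end{proof}

Fix a slow time horizon $T>0$ and put
\[
\Gamma_T=\{\bar y_t:0\leq t\leq T\},\qquad V_*=\inf_{y\in\Gamma_T}V(y).
\]
An exit forces the noise to be costly on some window of bounded length, however long the total time is.

\begin{lem}\label{confine}
Let $0<a<V_*$. There are $S\in\N$ and $\delta>0$ such that the following holds for every $s_1>0$. Let $y:[0,s_1]\to\cY$ start at $y_0$, have Lipschitz constant at most $\delta$, and stay within distance $\delta$ of $\Gamma_T$. Let $w$ be continuous. Suppose that for each integer $l\in[0,s_1]$ there is $u\in\cU_a$ with
\begin{equation}\label{window}
\sup_{0\leq s\leq S}\Big|w_{l+s}-w_l-\int_l^{l+s}u\Big|\leq\delta,
\end{equation}
and that in Case~I one can take $u=0$ for $l=0$. Then the solution of~\eqref{driven} satisfies $(x_s,y_s)\in\cD$ for all $s\in[0,s_1]$.
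\end{lem}
\begin{proof}
By (C1) and Lemma~\ref{apriori}, all such solutions with $\delta\leq1$ are bounded by some $R=R(a)$. By Lemma~\ref{boundary} and compactness, there is $\eta>0$ such that
\begin{equation}\label{gap}
\operatorname{dist}\big((\xi(0),y),\partial\cD\big)>\eta
\end{equation}
for every $y\in\Gamma_T$ and every $a$-excursion $\xi$ at $y$ with $|\xi(0)|\leq R$. In particular, this applies to the starting point.

Suppose that the claim fails for $S=n$ and $\delta=1/n$, for every $n$. Let $(x^n,y^n)$ be the corresponding paths, and let $t_n$ be the first time at which their distance to $\partial\cD$ equals $\eta$. The window starting at $l_n=(\lceil t_n\rceil-n)_+$ contains $t_n$. Let $u_n$ be its control.

Along a subsequence, $t_n\to t_\infty\in[0,\infty]$ and $y^n(t_n)\to y\in\Gamma_T$. By (C1), we may also assume that $u_n(t_n+\cdot)$ converges weakly to some $u\in\cU_a$. The primitives of these controls then converge locally uniformly. By~\eqref{window} and the Arzel\`a--Ascoli theorem, a further subsequence of $x^n(t_n+\cdot)$ converges to a solution $\xi$ of~\eqref{frozen} between the times $-t_\infty$ and $0$. This solution stays in a compact subset $K$ of $\cD_y$, and $(\xi(0),y)$ has distance $\eta$ from $\partial\cD$.

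Assume first that $t_\infty=\infty$. Since $u\in L^r$, the integral of $|u|$ over a window of fixed length tends to zero as the window moves to $-\infty$. The unforced flow attracts $K$ uniformly to $x^*(y)$. It follows that $\xi(-\infty)=x^*(y)$, so $\xi$ is an $a$-excursion. This contradicts~\eqref{gap}.

If $t_\infty<\infty$, then $l_n=0$ for large $n$, $y=y_0$ and $\xi(-t_\infty)=x^*(y_0)$. In Case~I we have $u=0$. In Case~II we may set $u=0$ before time $-t_\infty$ without increasing the action. Either way $\xi$ extends to an $a$-excursion, which again contradicts~\eqref{gap}.
\end{proof}

\subsection{Back to the Stochastic System}

The process cannot spend much time at escapable points before it exits.

\begin{lem}\label{occupation}
Let $\cK\subset\R^d\times\cY$ be a compact set of $a$-escapable points. There is $S>0$ such that, as $\sigma,\eps\to0$,
\[
\eps\int_0^{T/\eps}\p\big(s<\tau,\ (x_s,y_s)\in\cK\big)\,\diff s\leq\eps Se^{aN}\,\p(\eps\tau\leq T)+o(1).
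\]
This holds for an arbitrary open set $\cD$.
\end{lem}
\begin{proof}
By compactness and continuous dependence, there are finitely many causal controls $u^j$ of cost less than $a$, a Borel partition $(\cK^j)$ of $\cK$, and $S,\delta>0$ with the following property for small $\eps$. If $(x_s,y_s)\in\cK^j$ and $\sigma(Z_{s+\cdot}-Z_s)$ is $\delta$-close to $\int_0^\cdot u^j$ on $[0,S]$, then $\tau\leq s+S$.

By (C3) and stationarity, each of these noise events has conditional probability at least $e^{-aN}$ given $\cF_s$, outside an event whose probability is $o(1)$ uniformly in $s$. The solution is adapted, so
\[
\p(s<\tau\leq s+S)\geq e^{-aN}\Big(\p\big(s<\tau,\ (x_s,y_s)\in\cK\big)-o(1)\Big).
\]
Integrate over $0\leq s\leq T/\eps-S$. The integral of the left side is at most $S\,\p(\eps\tau\leq T)$.
\end{proof}

We can now prove the two Kramers laws.

\begin{theorem}\label{main}
Let Assumptions~\ref{assStable} and~\ref{assCone} hold, in Case~I or in Case~II. Let $\sigma,\eps\to0$ in such a way that $N^{-1}\log(1/\eps)\to\kappa\in(0,\infty)$.
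\begin{enumerate}
\item[1)] \emph{Reduced dynamics:} $\sup_{s\leq\tau\wedge T/\eps}|y_s-\bar y_{\eps s}|\to0$ in probability.
\item[2)] \emph{Tipping threshold:}
\[
\p(\eps\tau\leq T)\to\begin{cases}0&\text{if }\kappa<V_*,\\1&\text{if }\kappa>V_*.\end{cases}
\]
\item[3)] \emph{Exit probability:} If $g$ does not depend on $x$, then $\kappa=0$ is allowed as well, and in Case~II
\[
N^{-1}\log\p(\eps\tau\leq T)\to-(V_*-\kappa)_+.
\]
\item[4)] \emph{Kramers' law:} If $g=0$, then $N^{-1}\log\tau\to V(y_0)$ in probability as $\sigma\to0$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Step 1: the slow variable.} If $g$ does not depend on $x$, then $y_s=\bar y_{\eps s}$. Otherwise, fix $a\in(0,\kappa)$, so that $\eps e^{aN}\to0$. Let $\mathcal B=\{|x|\leq R_0\}\times\cY$, with $R_0$ from Lemma~\ref{apriori}. Let $\cK_1$ consist of the points of $\mathcal B$ within distance $\eta$ of $\partial\cD$. For small $\eta$, all of them are $a$-escapable by Lemma~\ref{boundary}. Let $\cK_2$ be the compact set of points of $\mathcal B\cap\cD$ at distance at least $\eta$ from $\partial\cD$.

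Given $\delta>0$, there is a time $S'$ at which the unforced frozen flow has brought every $(x,y)\in\cK_2$ within $\delta/2$ of $x^*(y)$. Over a window of length $S'$, the noise and the motion of $y$ tend to zero in probability. Hence, uniformly in $s$,
\[
\p\big(s+S'<\tau,\ |x_{s+S'}-x^*(y_{s+S'})|>\delta\big)\leq\p\big(s<\tau,\ (x_s,y_s)\in\cK_1\big)+o(1).
\]
We integrate this bound and apply Lemma~\ref{occupation}. Since $g$ is bounded and Lipschitz and $\delta$ is arbitrary,
\[
\eps\,\e\int_0^{\tau\wedge T/\eps}\big|g(x_s,y_s)-g(x^*(y_s),y_s)\big|\,\diff s\to0.
\]
Gronwall's inequality proves 1).

\emph{Step 2: upper bound on the exit probability.} Let $\kappa<a<V_*$, and take $S,\delta$ from Lemma~\ref{confine}. By Step~1, the path $y$ satisfies the hypotheses of that lemma up to $s_1=\tau\wedge T/\eps$, with probability tending to one. If $g$ does not depend on $x$, it does so surely for small $\eps$.

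In Case~I take $w=\sigma Z$. By Theorem~\ref{chaos} and stationarity, condition~\eqref{window} fails for a given $l$ with probability at most $e^{-N(a-o(1))}$. For $l=0$ it holds with $u=0$ with probability tending to one. There are $O(1/\eps)$ windows and $a>\kappa$. Thus Lemma~\ref{confine} gives $\p(\eps\tau\leq T)\to0$.

In Case~II take $w=\sigma Z-A$, where $A$ is given by Proposition~\ref{upII} with $\delta/2$ in place of $\delta$. Outside an event of probability at most $\eps^{-1}e^{-N(a-o(1))}$, condition~\eqref{window} holds for all $l\leq T/\eps$, with $u=\hat u\ind_{[l,l+S]}$. Let $\tilde x$ solve~\eqref{driven} with this $w$ and with the slow path $y$ of the original system. Lemma~\ref{confine} gives $\tilde x_s\in\cD_{y_s}$ for $s\leq s_1$. The difference $x-\tilde x$ starts at zero and satisfies
\[
\diff(x-\tilde x)=B_s(x-\tilde x)\,\diff s+G\,\diff A_s,\qquad B_s=\int_0^1\partial_xf\big(\tilde x_s+\theta(x_s-\tilde x_s),y_s\big)\,\diff\theta.
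\]
The off-diagonal entries of $B_s$ are nonnegative, so its forward propagator has nonnegative entries. Since $GA$ is nondecreasing, we get $x\geq\tilde x$. Hence $x_s\in\cD_{y_s}$ for $s\leq s_1$, which means that $\eps\tau>T$.

This proves the first half of 2). If $g$ does not depend on $x$, it also gives $\p(\eps\tau\leq T)\leq e^{-N(a-\kappa-o(1))}$ in Case~II, which is the upper bound in 3).

\emph{Step 3: lower bound on the exit probability.} Let $a>V_*$, and choose $t_0\in[0,T]$ with $V(\bar y_{t_0})<a$. By Lemmas~\ref{steer} and~\ref{boundary}, every point $(x,\bar y_{t_0})\in\overline\cD$ is $a$-escapable. By compactness, there is $\eta>0$ such that
\[
\cK=\{(x,y)\in\overline\cD\cap\mathcal B:\ |y-\bar y_{t_0}|\leq\eta\}
\]
consists of $a$-escapable points. During $[0,T]$, the path $\bar y$ spends a time $c>0$ within distance $\eta/2$ of $\bar y_{t_0}$. By Step~1 and Lemma~\ref{apriori}, the left side in Lemma~\ref{occupation} is therefore at least $c\,\p(\eps\tau>T)-o(1)$. Rearranging, we obtain
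\begin{equation}\label{final}
\p(\eps\tau\leq T)\geq\frac{c-o(1)}{c+\eps Se^{aN}}.
\end{equation}
If $\kappa>V_*$, we choose $a<\kappa$, and the right side tends to one. In general, letting $a\downarrow V_*$ gives the lower bound in 3).

Finally, if $g=0$, then $\tau$ does not depend on $\eps$. Applying 2) with $T=1$ and $\eps=e^{-\kappa N}$, for all $\kappa>0$, proves 4).
\end{proof}

For instance, suppose that $t\mapsto V(\bar y_t)$ is strictly decreasing and takes the value $\kappa$ at a time $t_*>0$. Then $\eps\tau\to t_*$ and $y_\tau\to\bar y_{t_*}$ in probability. The system tips at a deterministic location.

\begin{rem}\label{nocone}
For even $q$, a bounded tube around the critical manifold does not satisfy Assumption~\ref{assCone}. This assumption can be dropped if the sections of $\overline\cD$ lie in the basins. Then 1) remains true, and $\p(\eps\tau\leq T)$ tends to zero if $\kappa<V_*$ and to one if $\kappa>\inf_{\Gamma_T}V^+$. Indeed, one takes $\eta=0$ in Lemma~\ref{confine}, and $\cK_1=\emptyset$, $\cK_2=\overline\cD\cap\mathcal B$ in Step~1. Step~3 then needs only Lemma~\ref{steer}.
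\end{rem}

\section{The One-Dimensional Case}\label{secOne}

Let $d=m=1$ and $G=1$, and let $q$ be even. Every scalar equation is cooperative. For a continuous function $z$, the domain $\{x<z(y)\}$ satisfies Assumption~\ref{assCone} in Case~I, and the domain $\{x>z(y)\}$ satisfies it in Case~II. We denote the corresponding barriers by $V_\uparrow$ and $V_\downarrow$.

\subsection{The Downward Barrier}

\begin{theorem}\label{scalar}
Let Assumption~\ref{assStable} hold with $\cD=\{x>z(y)\}$. Then
\begin{equation}\label{formula}
V_\downarrow(y)=\int_{z(y)}^{x^*(y)}\Big(\frac{f(x,y)}p\Big)^{\frac H{1-H}}\diff x.
\end{equation}
The infimum is approached along the solution of $\xi'=-\frac{1-H}Hf(\xi,y)$.
\end{theorem}
\begin{proof}
We suppress $y$. The function $f$ is positive on $(z,x^*)$ and negative on $(x^*,\infty)$. For $x\geq z$ let $\lambda(x)=(f(x)_+/p)^\beta$, so that $\lambda f=p\lambda^{1/H}$. Along any excursion, up to its first visit to $z$, formula~\eqref{legendre} gives
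\[
\gamma|u|^r\geq-\lambda(\xi)u-p\lambda(\xi)^{1/H}=-\lambda(\xi)\big(u+f(\xi)\big)=-\lambda(\xi)\,\xi'.
\]
Integration yields $V_\downarrow\geq\int_z^{x^*}\lambda$.

Equality holds for $u=-f(\xi)/H$, that is, for $\xi'=-f(\xi)/\beta$. For every $x\in(z,x^*)$, this equation gives an excursion that ends at $x$ and has action $\int_x^{x^*}\lambda$. Let $x\downarrow z$ and apply Lemma~\ref{boundary}.
\end{proof}

The optimal path is thus the time-reversed relaxation path, slowed down by the factor $H/(1-H)$. For $q=2$, formula~\eqref{pRos} gives $p\to\frac12$ as $H\downarrow\frac12$. In this limit the speed $N$ becomes $\sigma^{-2}$ and~\eqref{formula} becomes twice the potential difference, as in the classical Kramers law.

\subsection{Comparison of the Two Directions}

\begin{cor}
Let $\diff x=(x-x^3)\,\diff s+\sigma\,\diff Z_s$. Let $\tau_\uparrow$ be the time needed to reach $\frac12$ from $-1$, and let $\tau_\downarrow$ be the time needed to reach $-\frac12$ from $1$. Then~\eqref{headline} holds, where $V_\uparrow$ is the Case~I barrier of the basin $(-\infty,0)$.
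\end{cor}
\begin{proof}
We have $V_\uparrow>0$ by Lemma~\ref{steer}. It is finite, because a large multiple of a nonzero causal control pushes the solution across $0$. Each transition has to leave the initial basin. Hence Theorems~\ref{main} and~\ref{scalar} give the lower bounds on the times.

For the upper bounds, let $a$ exceed the relevant barrier. By Lemmas~\ref{steer} and~\ref{boundary}, a causal control of cost less than $a$ steers any starting point strictly beyond $0$. In Case~II we then switch the control off, and the solution falls below $-\frac12$. In Case~I the control is nonnegative, so the solution rises above $\frac12$. Thus every point is $a$-escapable for the domain $\{x>-\frac12\}$, respectively $\{x<\frac12\}$. Lemmas~\ref{apriori} and~\ref{occupation} give~\eqref{final} for these domains. We conclude by taking $T=1$ and $\eps=e^{-\kappa N}$ with $\kappa>a$.
\end{proof}

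Theorem~\ref{main} also gives a sharp sample paths estimate for the linear equation studied in~\cite{EKN}, with constant noise intensity. Let $f(x,y)=-b(y)x$ with a positive $C^1$ function $b$, and let $y=t$ on $[0,T]$. Fix $h>0$ and suppose that $\log(1/\eps)=o(\sigma^{-r})$. Then the solution of~\eqref{slow} satisfies
\[
\log\p\Big(\inf_{t\leq T}x_t\leq-h\Big)\sim-(1-H)\Big(\frac{\min_{[0,T]}b}{p}\Big)^{\frac H{1-H}}\Big(\frac h\sigma\Big)^{\frac1{1-H}}.
\]

Next, consider a fold approached from $y_0>0$ with $\dot y=-1$. The normal form $f=y-x^2$ tips downward, and $f=x^2-y$ tips upward. We modify $f$ for large $|x|$ to make it dissipative. This does not change the barriers, since excursions stay between the two equilibria until they exit. We obtain
\[
V_\downarrow(y)=p^{-\beta}\,\mathrm B\big(\tfrac12,\beta+1\big)\,y^{\frac{1+H}{2(1-H)}},\qquad V_\uparrow(y)=C_{q,H}\,y^{\frac{1+H}q},
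\]
where $\mathrm B$ is the Beta function and $C_{q,H}\in(0,\infty)$. The first formula is~\eqref{formula}. The second follows from the substitution $\xi(s)=\sqrt y\,\xi_1(\sqrt y\,s)$, $h(s)=y^{1/q}h_1(\sqrt y\,s)$, which multiplies~\eqref{CM} by $y^{2/q-\alpha/2}$.

Solving $V(y)=\kappa$, we find that the system tips at a distance from the fold that is asymptotic to a constant times
\[
\sigma^{\frac2{1+H}}|\log\eps|^{\frac{2(1-H)}{1+H}}\quad\text{(downward)},\qquad\qquad\sigma^{\frac2{1+H}}|\log\eps|^{\frac q{1+H}}\quad\text{(upward)}.
\]
This holds in the regime of Theorem~\ref{main} with $0<\kappa<V(y_0)$, where the distance has a positive limit.

\subsection{Example}

The reduced model of the thermohaline circulation considered in~\cite{EKN,KLN} is
\[
\diff x=\big[y-x\big(1+\eta^2(1-x)^2\big)\big]\diff s+\sigma\,\diff Z_s,\qquad\diff y=\pm\eps\,\diff s.
\]
Here $x$ is a salinity difference and $y$ is a freshwater flux. For $\eta^2>3$ the critical manifold is S-shaped. Let $Z$ be the Rosenblatt process. We start on one of the stable branches, inside the bistable range, and move towards its fold.

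On the upper branch, \eqref{formula} applies with $z(y)$ the middle branch and $p$ given by~\eqref{pRos}. The barrier is strictly increasing in $y$ and vanishes at the fold. If $\sigma^r\log(1/\eps)\to\kappa\in(0,V_\downarrow(y_0))$, the solution leaves the basin at the unique $y$ with $V_\downarrow(y)=\kappa$.

Now suppose instead that $\sigma\log(1/\eps)$ has a finite positive limit. Then $\sigma^r\log(1/\eps)\to0$. With probability tending to one, the solution therefore stays in the upper basin until it is arbitrarily close to the fold.

On the lower branch, $V_\uparrow$ tends to zero at the fold. Indeed, a gap $\ell$ between the stable and the middle branch is crossed by the control $b^\ell$ from Lemma~\ref{boundary}, with amplitude parameter $O(\ell^{1-H})$ and hence with cost $O(\ell^{1-H})$. By Theorem~\ref{main}, the solution leaves the lower basin at a positive distance from the fold. The same centered noise thus causes early tipping on one side of the hysteresis loop only.

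\section{Outlook}\label{secOut}

Our results are logarithmic and hold in probability. We have not treated the mean exit time, the prefactor or the limit law of $\tau$. In Case~II, a prefactor would require information on the spectrum of the operators $\cT_{\lambda,t}$ near its upper edge. It would also be interesting to compute $p$ for $q\geq4$.

Theorem~\ref{LDP} does not involve the dynamics, but our second Kramers law uses cooperativity to discard the upward bursts of the noise. In a general system these bursts are free at speed $\sigma^{-1/(1-H)}$ and may help the exit. The resulting control problem has non-compact level sets, and the exact barrier remains to be identified.

Finally, one would like to include multiplicative noise, and to know which colored noises converging to a Hermite process inherit the two Kramers laws.

\appendix
\section{On the Negative Exponential Moments of Hermite Processes}

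\begin{prop}\label{finite}
Let $q$ be even and let $Z$ be one-dimensional. There is $C$ such that $\log\e e^{-Z_t}\leq Ct$ for all $t\in\N$.
\end{prop}
\begin{proof}
Let $F(\phi^M)=c_0\int_0^t\wick{(\phi^M_s)^q}\,\diff s$. By Fatou's lemma, it suffices to bound $\log\e e^{-F}$ uniformly in $M$. The functional $F$ is bounded below on $C([0,t])$, because $q$ is even.

Apply Theorem~\ref{T2} to the measure $\pi$ with density $e^{-F}/\e e^{-F}$ with respect to the law of $\phi^M$. Its entropy is $-\int F\,\diff\pi-\log\e e^{-F}$. Every Cameron--Martin function of $\phi^M$ is the restriction of some $h_\omega$, where $\omega$ is supported in $\{\nu\leq M\}$ and $\|\omega\|$ equals the Cameron--Martin norm. Since $\|h_\omega\|_\cH\leq\|\omega\|$, we obtain a random continuous function $h\in\cH$ with
\[
\log\e e^{-F}\leq-\e\Big[F(\phi^M+h)+\tfrac12\|h\|_\cH^2\Big].
\]
The binomial formula for Wick powers reads
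\[
F(\phi^M+h)=F(\phi^M)+c_0\int_0^th^q+c_0\sum_{j=1}^{q-1}\binom qj\int_0^t\wick{(\phi^M)^j}\,h^{q-j},
\]
and $\e F(\phi^M)=0$. Fix $1\leq j\leq q-1$, and write $X=\wick{(\phi^M)^j}$ and $\psi=h^{q-j}$. It is enough to show that, for every $\eta>0$,
\begin{equation}\label{goal}
\Big|\int_0^tX\psi\Big|\leq C\eta\Big(\int_0^th^q+\|h\|_\cH^2\Big)+R,\qquad\e R\leq C_\eta t,
\end{equation}
where $C$ is independent of $\eta$, and both constants are independent of $t$ and $M$.

Denote averages over an interval $J$ by a subscript, and the two halves of $J$ by $J'$ and $J''$. The Haar expansion gives
\begin{equation}\label{haar}
\int_0^tX\psi=\sum_{|J|=1}X_J\psi_J+\sum_{|J|\leq1}\frac{|J|}4(X_{J'}-X_{J''})(\psi_{J'}-\psi_{J''}),
\end{equation}
where $J$ runs through the dyadic subintervals of $[0,t]$. The covariance of $\phi^M$ lies between $0$ and $|s-s'|^{-\alpha}$, and $j\alpha<1$. Hence $\e X_J^2\leq C|J|^{-j\alpha}$. By the equivalence of moments on a chaos, each moment of
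\[
Y_J=|J|^{j\alpha/2}\big(|X_{J'}|+|X_{J''}|\big)
\]
is bounded uniformly in $J$ and $M$.

For $|J|=1$, Young's inequality gives $|X_J\psi_J|\leq\eta\int_Jh^q+C_\eta Y_J^{q/j}$. This controls the first sum in~\eqref{haar}.

For the second sum put $\theta=j/(q-1)\in(0,1]$. Then
\[
\delta:=\frac{\theta(1-\alpha)-j\alpha}2=\frac{j(1-q\alpha)}{2(q-1)}>0,\qquad
\frac1n:=1-\frac{q-j-\theta}q-\frac\theta2=\frac{j}{2(q-1)}>0.
\]
For real $a,b$ we have $|a^{q-j}-b^{q-j}|\leq q(|a|+|b|)^{q-j-\theta}|a-b|^\theta$. Young's inequality with three factors therefore gives
\[
|X_{J'}-X_{J''}|\,|a^{q-j}-b^{q-j}|\leq|J|^\delta\Big(\eta(a^q+b^q)+\eta|J|^{\alpha-1}|a-b|^2+C_\eta Y_J^n\Big).
\]
Insert $a=h(s)$ and $b=h(s')$, and average over $(s,s')\in J'\times J''$. Since $|s-s'|\leq|J|$, the term of $J$ in the second sum is bounded in absolute value by
\[
|J|^\delta\Big(\eta\int_Jh^q+\eta\iint_{J'\times J''}\frac{|h(s)-h(s')|^2}{|s-s'|^{2-\alpha}}\,\diff s\,\diff s'+C_\eta|J|\,Y_J^n\Big).
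\]
The intervals of one generation are disjoint and have total length $t$. The factors $|J|^\delta$ are summable over the generations. In view of~\eqref{CM}, this proves~\eqref{goal}. Choosing $\eta$ small finishes the proof.
\end{proof}

\end{document}
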